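\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb P}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Classification of Dihedral Xiao Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fibrations, relative irregularity, irrational pencils, dihedral covers}
\subjclass[2020]{14D06, 14J29, 14H40}

\begin{abstract}
Albano and Pirola found three families of fibrations that violate Xiao's bound on the relative irregularity. Their fibers move on a product of two curves and are double covers of both factors. We prove that each of these two properties characterizes the three families among all Xiao fibrations, in every genus. In particular the modified Xiao conjecture holds if the fixed part comes from two irrational pencils, and also if the fibers have two involutions with constant quotients, whatever the fixed part is.
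\end{abstract}

\maketitle

\section{Introduction}

Consider a fibration $\pi:S\to B$ of a smooth complex projective surface, with general fiber $C=C_t$ of genus $g\ge2$. All fibrations in this paper are \emph{non isotrivial}. The holomorphic $1$-forms of $S$ restrict to a subspace $V\subset H^0(C,K_C)$, whose dimension is the relative irregularity $q_\pi=q(S)-g(B)$. Xiao \cite{X} showed that $q_\pi\le (g+1)/2$ when $B=\bP^1$, and Pirola \cite{P} showed that this can fail over other bases.

\begin{definition}
Following \cite{AP}, we call $\pi$ a \emph{Xiao fibration} if $q_\pi>(g+1)/2$. A \emph{pencil} is a morphism $f:S\to D$ to a smooth curve of positive genus which is not constant on $C$. Its \emph{genus} is $g(D)$, its \emph{degree} is that of $f|_C$, and we put $V_f=f^*H^0(D,K_D)\subset V$.
\end{definition}

The main theorem of Albano and Pirola \cite{AP} provides three families of Xiao fibrations. In each of them $C$ has a dihedral group of automorphisms, and its quotients by the reflections do not depend on $t$. This construction seems to leave much freedom. One may change the order of the group, allow more ramification, or choose a special subfamily along which a further factor of $J(C)$ is constant. One may also give up the group and use two pencils of arbitrary degrees. We determine the outcome of all these variations, and so turn the existence theorem of \cite{AP} into a classification.

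\begin{theorem}\label{main}
Let $\pi$ be a Xiao fibration. Assume that, after a finite base change, one of the following holds:
\begin{itemize}
\item[(a)] there are two pencils $f_1,f_2$ with $\dim(V_{f_1}+V_{f_2})>(g+1)/2$;
\item[(b)] $C_t$ has two distinct involutions whose quotients do not vary in moduli.
\end{itemize}
Then both hold, $q_\pi=g/2+1$, and there is a fixed curve $D$ such that $C_t$ is the Galois closure of a map $\varphi_t:D\to\bP^1$ of one of these types:
\begin{enumerate}
\item $g(D)=2$, and $\varphi_t$ has degree $5$, dihedral monodromy and six branch points, whose local monodromies are reflections. Here $g=6$, $q_\pi=4$;
\item $D$ is a smooth plane quartic and $\varphi_t$ is the projection from a point of $D$. Here $g=10$, $q_\pi=6$;
\item $g(D)=2$ and $\varphi_t$ is given by $|3P|$ for a point $P\in D$. Here $g=6$, $q_\pi=4$.
\end{enumerate}
\end{theorem}

These are exactly the three families of \cite{AP}. Condition (a) assumes no symmetry of the fibers, and condition (b) puts no restriction on where the forms in $V$ come from.

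The closest earlier result is the computer search of Grosselli and Spelta \cite{GS}. It covers Galois families of genus at most $12$ in which a dimension count forces a Prym variety to be constant, and it finds only the examples of \cite{P} and \cite{AP}. A dimension count does not see special subfamilies, and most of our work goes into these. For instance, the \'etale triple covers of hyperelliptic curves of genus $3$ with given $D$ form a surface, and it is observed in \cite{AP} that a general curve in this surface does not give a Xiao fibration. A special curve that did would have $(g,q_\pi)=(7,5)$ or larger $q_\pi$. We show that there is none.

In section~\ref{s:pencils} we attach to two pencils a ramification number $\nu$ and list the numerical possibilities. Section~\ref{s:nu} treats $\nu=0$, section~\ref{s:two} treats commuting involutions, and section~\ref{s:etale} excludes additional constant factors for \'etale covers. The proof is completed in section~\ref{s:end}. The number $\nu$ extends the self-intersection computed in \cite[\S2]{AP}. S\'aez \cite{S} uses similar dihedral computations to classify curves of degree two in symmetric squares. Our contraction of forms with lifts of $\p/\p t$ is a variant of the adjoint forms of \cite{X} and \cite{CP}.

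\medskip
The \emph{modified Xiao conjecture} \cite{BGN} states that $q_\pi\le g/2+1$ for all $\pi$. It is proved in \cite{BGN} that
\begin{equation}\label{cliff}
q_\pi\le g-\operatorname{Cliff}(C).
\end{equation}
If $C$ is hyperelliptic, then $q_\pi\le(g+1)/2$ by \cite{C} and \cite{LZ}. Theorem~\ref{main} proves the conjecture under (a) or (b), and finds all cases of equality. We do not settle it in general. The classification fails with a single involution in (b): the curves $y^6=x(x-1)(x-t)$ are double covers of a fixed elliptic curve, and they give one of Pirola's Xiao fibrations of genus $4$ (see \cite[\S3]{GS}).

\begin{corollary}
Let $D_1,D_2$ be curves of positive genus and $q=g(D_1)+g(D_2)$. Consider a family of irreducible curves on $D_1\times D_2$ which generate the Albanese variety, and whose normalizations have genus $g$ and vary in moduli. Then $g\ge2q-1$, unless the family is one of those in Theorem~\ref{main}, for which $g=2q-2$.
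\end{corollary}

\begin{proof}
If $g\le 2q-2$, the two projections satisfy (a).
\end{proof}

\section{Pencils and dihedral groups}\label{s:pencils}

A finite base change does not decrease $q_\pi$. We therefore assume, whenever needed, that the points, maps and automorphisms under consideration are defined over $B$. The letter $t$ denotes both a general point of $B$ and a local coordinate there, and a dot denotes $d/dt$. We have $q_\pi<g$ (see \cite{B}), so a Xiao fibration has $g\ge4$.

Let $f$ be a pencil and $R$ the ramification divisor of $f|_C$. Since $\pi$ is not isotrivial, $R\neq0$ and $f$ has degree at least $2$. Let $\p_f$ be the meromorphic vector field which lifts $\p/\p t$ and is tangent to the fibers of $f$. If $f$ is locally $x(z,t)$, then
\[
\p_f=\p_t-(x_t/x_z)\,\p_z ,
\]
so the poles of $\p_f$ along $C$ are bounded by $R$.

If $f$ has degree $2$, with involution $\iota$, then $V=V_f\oplus V^-$, where $V^-$ is the anti-invariant part. Each $\omega\in V^-$ is the restriction of a unique anti-invariant form $\Omega$ on $S$. We put $\phi(\omega)=\Omega(\p_f)|_C$. We say that a point of $R$ \emph{moves} if its image in $D$ depends on $t$.

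\begin{lemma}\label{double}
The function $\phi(\omega)$ is anti-invariant and its poles are bounded by $R$. It has a pole at $P\in R$ if and only if $P$ moves and $\omega(P)\ne0$. If $\omega\neq0$, then $\phi(\omega)\ne0$ for general $t$.
\end{lemma}

\begin{proof}
Near $P$ write $x=x_0(t)+z^2$ and $\Omega=a(z^2,t)dz+zb(z^2,t)dt$. Then $\phi(\omega)=zb-\dot x_0a/2z$, which gives the first two statements. The fibers of $f$ are connected, since otherwise $C_t$ would map isomorphically to the Stein factorization of $f$. Thus if $\Omega(\p_f)$ vanishes identically, $\Omega$ comes from $D$. It is then invariant, hence zero.
\end{proof}

\begin{lemma}\label{twopoints}
If $f$ has degree $2$, $g(D)\ge2$ and $\deg R=2$, then $V=V_f$.
\end{lemma}

\begin{proof}
Let $0\neq\omega\in V^-$. Then $\phi(\omega)^2$ is a function on $D$ with simple poles at the two branch points and one double zero. So $D$ is hyperelliptic and the zero is a Weierstrass point. Write $D$ as $y^2=F(x)$ with this point at infinity. Then $C$ is obtained by adjoining $\sqrt{x-s}$, where $s=s(t)$ is not constant, and $\omega$ is a form on the curve $y^2=(x-s)F(x)$.

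The class of $\omega$ is invariant under a finite index subgroup of the monodromy of this family over the $s$-line. By the Picard--Lefschetz formula it is orthogonal to the cycles which vanish when $s$ tends to a root of $F$. These cycles span the homology, so $\omega=0$, a contradiction.
\end{proof}

Now take two pencils $f_i:S\to D_i$, of genus $g_i$ and degree $d_i$, and write $V_i$, $R_i$, $\p_i$ for the associated objects. Assume that $(f_1,f_2)$ is birational on $C$. Then $S\to D_1\times D_2$ is dominant, because $\pi$ is not isotrivial. Let $N$ be the restriction to $C$ of its ramification divisor. The vector field $\p_1-\p_2$ on $C$ has divisor $N-R_1-R_2$. Hence
\begin{equation}\label{nu}
\nu:=\deg N=\deg R_1+\deg R_2-(2g-2)=2g-2-\sum_i d_i(2g_i-2)
\end{equation}
is even and non negative. Moreover, for $0\ne\alpha\in H^0(D_2,K_{D_2})$ we have on $C$
\begin{equation}\label{divisor}
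\dv\big((f_2^*\alpha)(\p_1)\big)=f_2^*(\dv\alpha)+N-R_1 .
\end{equation}

Suppose further that $d_1=d_2=2$. The involutions $j_1\neq j_2$ generate a dihedral group $G$ of order $2n$, where $n\ge 2$ is the order of $h=j_1j_2$. Let $r$ be the number of branch points of $C\to C/G$ whose inertia is generated by a reflection. Put $e=\sum(n-n/n_k)$, where the $n_k$ are the orders of inertia at the other branch points. Over each of the first $r$ points, $j_1$ and $j_2$ have two fixed points in total. So $\deg R_1+\deg R_2=2r$, and the Hurwitz formula gives
\begin{equation}\label{hurwitz}
2g-2=2r-\nu,\qquad r=2(g_1+g_2)-4+\nu,\qquad (n-2)r+2e+\nu=4n\big(1-g(C/G)\big).
\end{equation}
If $n\ge3$, it follows that $C/G=\bP^1$. In this case $C$ is the Galois closure of the map $D_i\to C/G$ of degree $n$, and $e\ne1$.

\begin{lemma}\label{list}
Let $\pi$ be a Xiao fibration with $d_1=d_2=2$ and $n\ge3$. Then one of the following holds:
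\begin{itemize}
\item[(i)] $\nu=0$ and $g_1,g_2\ge2$;
\item[(ii)] $n=3$, $e=0$ and $r=6$ or $8$;
\item[(iii)] $\pi$ is of one of the three types of Theorem~\ref{main}.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $g_2=1$. If $g\ge6$, the bielliptic involution is unique by the Castelnuovo--Severi inequality. It is then central, so $n=2$. If $g=5$, the same inequality shows that $C$ is neither hyperelliptic nor trigonal, and \eqref{cliff} gives $q_\pi\le3$. Therefore $g=4$. Lemma~\ref{twopoints} excludes $g_1=2$, so $g_1=1$. Now \eqref{hurwitz} gives $r=6$, $n=3$, $e=0$.

Suppose now that $g_1,g_2\geq2$ and $\nu>0$. Then $r$ is even and $r\ge4+\nu$, so $(n-1)\nu\le8$. For $\nu=4$ we find $(n,r,e)=(3,8,0)$. For $\nu=2$ we find $(5,6,0)$, $(3,10,0)$ and $(3,6,2)$, with $g_1=g_2$ equal to $2$, $3$ and $2$ respectively. These are the types 1, 2 and 3.
\end{proof}

\section{The case $\nu=0$}\label{s:nu}

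In this section $d_1=2$, $g_1,g_2\ge2$ and $\nu=0$. In particular $R_1$ and $R_2$ are disjoint. We write $\rho:S\to D$ for $f_1$, $\iota$ for its involution, and $f:S\to Z$ for $f_2$.

A map from $D\times B$ to an abelian variety is a sum of maps from the two factors. So there are morphisms $u:D\to\Pic^2(Z)$ and $a:B\to J(Z)$ such that
\[
[f(P)+f(\iota P)]=u(\rho(P))+a(t)\qquad\text{for } P\in C_t .
\]
Let $\alpha\neq 0$ be a holomorphic form on $Z$, regarded also as a form on $J(Z)$, such that $\alpha(\dot a(t))=0$. Then
\begin{equation}\label{anti}
(f^*\alpha)(\p_\rho)\ \text{ is anti-invariant on } C_t .
\end{equation}
An anti-invariant function has odd order at the fixed points of $\iota$. By \eqref{divisor} we get $f^*(\dv\alpha)=\rho^*\Delta$ for an effective divisor $\Delta$ on $D$. Since $\rho^*u^*\alpha=f^*\alpha+\iota^*f^*\alpha$ on $C_t$, the form $u^*\alpha$ vanishes at the points of $\Delta$.

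\begin{lemma}\label{equiv}
If $g_2=2$ and $d_2\in\{2,3\}$, then $f\circ\iota=\tau\circ f$ for an automorphism $\tau$ of $Z$.
\end{lemma}

\begin{proof}
Suppose not. As $d_2$ is prime, $(f,f\circ\iota)$ is birational on $C$, so $S\to Z\times Z$ is dominant. Therefore $u$ is birational onto its image, and $(p,t)\mapsto u(p)+a(t)$ is dominant.

Let $\sigma$ be the hyperelliptic involution of $Z$. Take $\alpha$ as above and write $\dv\alpha=z+\sigma z$ and $\Delta=p_1+\dots+p_{d_2}$. The divisors $\Delta_k=f_*\rho^*p_k$ have classes $u(p_k)+a(t)$, and their sum is $d_2(z+\sigma z)$. Each of them is $2z$, $2\sigma z$ or $z+\sigma z$.

Assume that none of them is $z+\sigma z$. Then $d_2=2$, $z\neq\sigma z$, and we may suppose $\rho^*p_1=f^*z$ and $\rho^*p_2=f^*\sigma z$. These two divisors are $G$-invariant, and $n\ge3$ because $j_1$ and $j_2$ do not commute. Thus $Z\to C/G=\bP^1$ is totally ramified at $z$ and $\sigma z$, and $nz\sim n\sigma z$. This leaves finitely many possibilities for $z$, hence for the map and for its Galois closure $C$. This is a contradiction.

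So we may assume that $\Delta_1=z+\sigma z$, that is, $a(t)=K_Z-u(p_1)$. By dominance, $p_1$ is not constant and $u(D)$ is not a translate of an elliptic curve. Hence the Gauss map $\gamma:D\to|K_Z|$ of $u$ is not constant. As $\gamma(p_1)=z+\sigma z$, the point $z$ is not constant, and so $z\ne\sigma z$.

If $\Delta_k=\Delta_1$ for some $k\neq1$, then $p_k=p_1$, because $u$ is birational. In that case $f$ is ramified at both points over $p_1$, so $du$ vanishes at the general point $p_1$, which is absurd. It follows that $d_2=3$ and, after renumbering,
\[
u(p_2)=u(p_1)+w,\qquad u(p_3)=u(p_1)-w,\qquad w=[z-\sigma z].
\]
For a map $x$ from $B$ to a component of $\Pic(Z)$, let $\|x\|^2$ be the degree of the pullback of the theta divisor. This is a quadratic form, positive on nonconstant maps. Therefore
\[
\|u(p_2)\|^2+\|u(p_3)\|^2=2\|u(p_1)\|^2+2\|w\|^2>2\|u(p_1)\|^2 .
\]
On the other hand $u^*\alpha$ vanishes at $p_k$. So either $p_k:B\to D$ is constant, or $\gamma\circ p_k=\gamma\circ p_1$ and $\deg p_k=\deg p_1$. In both cases $\|u(p_k)\|^2\le\|u(p_1)\|^2$, a contradiction.
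\end{proof}

\begin{proposition}\label{p22}
If $d_2=2$, then $n=2$.
\end{proposition}

\begin{proof}
Suppose that $n\ge3$. Lemma~\ref{equiv}, applied in both orders, gives $g_1,g_2\geq3$. By \eqref{hurwitz}, $(n,r,e)$ is $(3,12,0)$, $(3,8,2)$ or $(4,8,0)$. It is enough to show that $Z\to C/G$ is given by one of finitely many linear series.

In the first case it is a base point free $g^1_3$ on a curve of genus $4$. In the second it is a $g^1_3$ on a plane quartic with a point of total ramification, and such a point is a flex.

In the third case $g_1=g_2=3$, and each conjugacy class of reflections accounts for four branch points. There are two independent forms $\alpha,\alpha'$ which annihilate $\dot a(t)$. By \eqref{anti} the function $\alpha/\alpha'$ descends to $C/G$. Its degree on $Z$ is at most $4$, so $K_Z$ is the pullback of $\mathcal O_{\bP^1}(1)$. The map $Z\to\bP^1$ factors through the elliptic curve $C/\langle j_2,h^2\rangle$, which is the quotient of $Z$ by one of its finitely many involutions. Only finitely many line bundles of degree $2$ on this curve pull back to $K_Z$.
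\end{proof}

\begin{proposition}\label{p23}
It is impossible that $d_2=3$, $g_2=2$ and $V_1\cap V_2=0$.
\end{proposition}

\begin{proof}
The automorphism $\tau$ of Lemma~\ref{equiv} has square $1$ and fixes no nonzero form, so it is the hyperelliptic involution. Hence $C$ is the normalization of $D\times_{\bP^1}Z$ for a map $\varphi=\varphi_t:D\to\bP^1$ of degree $3$.

Let $b_1,\dots,b_6$ be the branch points of $Z\to\bP^1$. We have $\deg R_1=6$ by \eqref{divisor}, and $R_1\cap R_2=\emptyset$. So $\varphi^*b_i=2p_i+q_i$ with $p_i\ne q_i$. The $b_i$ are constant, so the nonzero section $\dot\varphi$ of $\varphi^*T_{\bP^1}$ vanishes at the $p_i$. By degree it has no other zero. The ramification divisor of $\varphi$ is therefore $\sum p_i+W$, where
\[
W=\dv(d\varphi/\dot\varphi)\in|K_D| .
\]
A given $g^1_3$ defines only finitely many maps having all the $b_i$ as critical values. So the $g^1_3$ varies with $t$, and $D$ is a plane quartic or has genus $2$.

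\smallskip
\emph{$D$ is a plane quartic.} Then $\varphi$ is the projection from a general point $P\in D$. It has ten ramification points. They are different from $P$ and lie on the polar cubic of $P$.

The curve $I=\{(P,Q): h^0(K_D-P-2Q)>0\}$ is a double cover of $D$ through $Q$. It is simply branched at the contact points of each ordinary bitangent. Such bitangents exist, since at most $12$ of the $28$ come from hyperflexes. So $I$ is irreducible.

It follows that, for general $P$, \emph{each} of the ten points lies on a line which meets $D$ in four of them. Such a line is a component of the polar cubic, and three of them are needed to cover ten points. The polar cubic is thus a union of lines which miss $P$. But it passes through $P$, a contradiction.

\smallskip
\emph{$D$ has genus $2$.} Write $D$ as $y^2=F(x)$ with $\deg F=6$, and denote its hyperelliptic involution by a bar. Let $W=p+\bar p$, with $s=x(p)$ finite. We have $p\neq\bar p$, since otherwise $|3p|$ would have a base point. Compose $\varphi$ with a M\"obius map to get a function $\psi$ with divisor $2p+q-2\bar p-q'$.

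The divisor $4p+q+\bar q'$ belongs to $|3K_D|$ and is not invariant. So it is cut out by $y-c(x)$, where $c$ is the Taylor polynomial of degree $3$ of $y$ at $p$. Comparing divisors,
\begin{equation}\label{psi}
\psi/\bar\psi=\text{const}\cdot(y-c)/(y+c).
\end{equation}
In particular $p$ determines the $g^1_3$ up to finitely many choices, so $s$ is not constant.

Up to nonzero constants, the expansions of $\psi$ at $p$ and of $1/\psi$ at $\bar p$ have the form $(x-s)^2(1+\mu(x-s)+\cdots)$ and $(x-s)^2(1+\mu'(x-s)+\cdots)$. The numbers $\mu$, $\mu'$ do not depend on the coordinate on $\bP^1$. Evaluating $y$ and its derivatives at $p$, we obtain from \eqref{psi}
\[
\mu+\mu'=\frac{y^{(5)}}{5y^{(4)}}-\frac{y'}{y}.
\]
We also have $d\varphi/\dot\varphi=\kappa(x-s)dx/y$ with $\kappa\neq0$. Differentiating the equation $\p\varphi/\p x=0$ along $p(t)$ and along $\bar p(t)$ gives
\[
-\kappa\dot s=\tfrac32\mu y+y',\qquad -\kappa\dot s=-\tfrac32\mu' y-y' .
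\]
The three equations imply $3y^{(5)}/y^{(4)}+5y'/y=0$ at the general point $p$. So $(y^{(4)})^3y^5$ is constant on $D$. This is absurd, since it has poles at the Weierstrass points.
\end{proof}

\section{The case $n=2$}\label{s:two}

\begin{proposition}\label{pn2}
If $d_1=d_2=2$ and $n=2$, then $\pi$ is not a Xiao fibration.
\end{proposition}

\begin{proof}
Let $g_1\ge g_2$ and $\Gamma_t=C_t/G$. We may assume that the involution induced by $G$ on $D_i$ is independent of $t$; if $g_i=1$, we compose $f_i$ with a translation depending on $t$. Then $C_t$ is the normalized fiber product of two fixed double covers, along a varying identification of their bases with $\Gamma_t$. So $g(\Gamma_t)\le1$.

Let $k$ be the number of common branch points, and let $B_i$ be the set of the remaining branch points of $D_i\to\Gamma_t$. Then $|B_1|\ge|B_2|>0$. The double cover $H=C/\langle h\rangle$ of $\Gamma_t$ is branched on $B_1\cup B_2$. We have $V=(V_1+V_2)\oplus V_3$, where $V_3$ consists of anti-invariant forms on $H$. There are two possibilities:
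\begin{itemize}
\item $g(\Gamma_t)=1$. Then $k=0$, $g=2g_1+2g_2-3$ and $\dim(V_1+V_2)=(g+1)/2$.
\item $g(\Gamma_t)=0$. Then $k\le2$, $g=2g_1+2g_2+1-k$ and $\dim(V_1+V_2)=(g+k-1)/2$.
\end{itemize}
Suppose that $\pi$ is a Xiao fibration. Then there is $0\neq\omega\in V_3$; let $\Omega$ be its anti-invariant lift.

\smallskip
\emph{Step 1.} By Lemma~\ref{double}, $\Omega(\p_1)^2$ is a nonzero function on $\Gamma_t$ with at most simple poles on $B_2$ and no other pole. It vanishes on $B_1$ by anti-invariance. Thus its divisor is $B_1-B_2$, and $|B_1|=|B_2|=:m$. By symmetry $\Omega(\p_2)^2$ has divisor $B_2-B_1$.

If $g(\Gamma_t)=1$, this contradicts Abel's theorem, since $B_2$ moves by translations with respect to $B_1$. So $\Gamma_t=\bP^1$ and $H$ has genus $m-1$. All points of $R_1$ move, and no nonzero form on $H$ vanishes at $m$ Weierstrass points. By Lemma~\ref{double}, the map $\phi$ associated to $f_1$ is injective on $V_3$. As the divisor of $\phi(\omega)$ is prescribed, $\dim V_3=1$. Hence $k\ge1$.

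\smallskip
\emph{Step 2.} The fields $\p_1,\p_2$ descend to holomorphic fields on the family $\Gamma_t$, tangent to the common branch points. Choose a coordinate $z$ on $\Gamma_t$ which is killed by $\p_1+\p_2$, with a common branch point at infinity. Then
\[
\p_1=\p_t-v\p_z,\qquad \p_2=\p_t+v\p_z,
\]
where $v\neq0$ is a polynomial in $z$ of degree at most $1$. Let $F_i$ be the monic polynomial with roots $B_i$, so that $H$ is given by $y^2=F_1F_2$. With $'=\p/\p z$, we have
\[
\dot F_1=vF_1'-mv'F_1,\qquad \dot F_2=-vF_2'+mv'F_2 .
\]
By Step 1, $\Omega(\p_i)=c_i(t)F_i/y$. Since $v\p_z$ vanishes at infinity, $c_1=c_2$, and we choose $t$ so that $c_i=1$. Then
\[
\Omega=\frac{P\,dz+T\,dt}{y},\qquad F_1=T-vP,\qquad F_2=T+vP,\qquad \deg P\le m-2 .
\]
Given the formulas for $\dot F_i$, the equation $d\Omega=0$ reduces to $\dot P=0$. Those formulas then become
\begin{equation}\label{flow}
\dot T=-v^2P'+(m-1)vv'P,\qquad \dot vP=mv'T-vT' .
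\end{equation}

The polynomial $v$ has no zero independent of $t$. Indeed, at such a zero $F_1=F_2$, while $\dot F_1=-mv'F_1$ and $\dot F_2=mv'F_2$; so it would be a common root of $F_1$ and $F_2$. A second common branch point would be such a zero, so $k=1$ and $m=2g_1+1$. The barycenters of $B_1$ and $B_2$ move with velocities $-v$ and $v$, so for the same reason they are distinct. Hence $\deg(vP)=m-1$. We conclude that $\deg P=m-2$ and $v=v_1(z-s)$, with $v_1\neq0$ and $\dot s\ne0$.

\smallskip
\emph{Step 3.} Let $z_0$ be a root of $P$, put $\xi=z_0-s$, and evaluate all polynomials at $z_0$. We have $T\ne0$, since $F_1$ and $F_2$ are coprime. From \eqref{flow},
\[
\xi T'=mT,\qquad \dot T=-v_1^2\xi^2P',\qquad \dot T'=-v_1^2\big(\xi^2P''+(3-m)\xi P'\big).
\]
Put $\lambda=v_1^2/\dot s$. Differentiating the first equation and using the other two, we get
\[
mT=-\lambda\,\xi^3\big(\xi P''+(3-2m)P'\big).
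\]
So $z_0$ has multiplicity at most $2$. Substituting in $dT/ds=-\lambda\xi^2P'$ gives
\[
\frac{d\log\lambda}{ds}=\frac{4\xi P''+(9-5m)P'}{\xi\,\big(\xi P''+(3-2m)P'\big)} .
\]
The left side does not depend on the root $z_0$. The right side is a rational function of $s$ with a pole at $s=z_0$. It has at most one other pole, and none if $z_0$ is a double root. Hence $\deg P\le2$. As $m$ is odd, $m=3$.

\smallskip
\emph{Step 4.} After translating $z$ and rescaling $\Omega$ and $t$, we may take $P=z$. Write $T=z^3+T_2z^2+T_1z+T_0$. Then \eqref{flow} reads
\begin{gather*}
\dot T_2=v_1^2,\qquad \dot T_1=0,\qquad \dot T_0=-v_1^2s^2,\qquad 3T_0+sT_1=0,\\
\dot v_1=v_1(T_2+3s),\qquad \tfrac{d}{dt}(v_1s)=-2v_1(T_1+sT_2).
\end{gather*}
The first line gives $\dot sT_1=3(v_1s)^2$, hence $dT_2/ds=T_1/3s^2$. The second line gives $\dot s=-2T_1-3sT_2-3s^2$. Taking logarithmic derivatives in $\dot sT_1=3(v_1s)^2$, we find
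\[
-3T_2-6s-T_1/s=-4T_2-4T_1/s .
\]
So $T_2=6s-3T_1/s$, which contradicts $dT_2/ds=T_1/3s^2$.
\end{proof}

\section{The case of \'etale covers}\label{s:etale}

In this section $d_1=d_2=2$, $n$ is odd and $e=0$. This is the situation of \cite{AP}. The curve $E=C/\langle h\rangle$ is hyperelliptic, with involution $\iota$ induced by $j=j_1$, and $C\to E$ is the \'etale cover given by a point $\eta\in J(E)$ of order $n$. The space $V_1+V_2$ is the sum of the nontrivial eigenspaces $H^0(E,K_E+k\eta)$ of $h$.

\begin{proposition}\label{petale}
If $g(E)=2$, or if $g(E)=3$ and $n=3$, then $V=V_1+V_2$.
\end{proposition}

Suppose on the contrary that $V$ contains a form $0\neq\omega\in H^0(E,K_E)$. Let $\Omega$ be its lift with $j^*\Omega=-\Omega$. Let $\p_0$ be the lift of $\p/\p t$ killed by $\Omega$, and let $\delta$ be the vector field along the fibers with $\omega(\delta)=1$.

For a zero $P=P(t)$ of $\omega$, put $c_P=\Omega(\dot P)$. Near $P$ we can write $\Omega=d(u_0(t)+\zeta^l)$, where $\zeta$ is a coordinate on the fibers and $\dot u_0=c_P$. So $\p_0+c_P\delta$ is holomorphic near $P$. Clearly $c_{\iota P}=-c_P$. The $c_P$ are not all zero, since otherwise $\p_0$ would trivialize the family.

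Let $\alpha$ be a column vector of forms in $V$ which is a basis of a nontrivial eigenspace. Let $A$ be its lift to eigenforms on $S$, and put $x=\alpha/\omega$. The entries of $A(\p_0)\,\omega$ are holomorphic and lie in the same eigenspace. Therefore
\[
A=x\,\Omega+Mx\,dt
\]
for a matrix $M=M(t)$. Since $A$ is closed and holomorphic,
\begin{equation}\label{dirac0}
\p_0x=M\,\delta x,\qquad (M+c_P)x\ \text{ is regular at } P .
\end{equation}
In particular $-c_P$ is an eigenvalue of $M$ whenever $\alpha(P)\ne0$.

\begin{proof}[Proof of Proposition~\ref{petale} for $g(E)=2$]
There are $n-1$ nontrivial eigenspaces, each of dimension $1$. As $\dv\alpha\ne\dv\omega$, the form $\alpha$ is nonzero at one of the two zeros $P$ of $\omega$, and then $A=x(\Omega-c_Pdt)$. Here $c_Pdt=P^*\Omega$ is a holomorphic form on $B$.

The same zero $P$ works for at least $(n-1)/2$ eigenspaces. By the Castelnuovo--de Franchis theorem there is a pencil of genus at least $(n+1)/2=g/2$. It is not \'etale on $C$, so it has degree $2$, genus $g/2$ and two ramification points. Lemma~\ref{twopoints} gives $q_\pi=g/2$, whereas $q_\pi\ge n=g-1$.
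\end{proof}

\begin{proof}[Proof of Proposition~\ref{petale} for $g(E)=3$]
The curve $E$ has no base point free $g^1_3$. So $\eta$ is not a difference of two points, and $|K_E+\eta|$ has no base point.

\smallskip
\emph{Step 1.} The matrix $M$ has size $2$, so the $c_P$ take at most two values. We choose $t$ so that these are $\pm1$. Then $\dv\omega=R+\iota R$, where $R$ has degree $2$ and $c_P=1$ on $R$. Put $\p_\pm=\p_0\pm\delta$. These fields are exchanged by $j$, and $\p_+$ is holomorphic near $R$.

Diagonalize $M$, and let $x_1$ and $y_2$ be the components of $x$ for the eigenvalues $-1$ and $1$. Put $y_1=x_1\circ j$ and $x_2=y_2\circ j$. By \eqref{dirac0}, the poles of the $x_i$ are bounded by $R$, those of the $y_i$ by $\iota R$, and there are functions $a_i,b_i$ of $t$ with
\begin{equation}\label{dirac}
\begin{aligned}
\p_+x_1&=a_1x_1+b_1y_2, &\qquad \p_+x_2&=a_2x_2+b_2y_1,\\
\p_-y_1&=a_1y_1+b_1x_2, &\qquad \p_-y_2&=a_2y_2+b_2x_1 .
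\end{aligned}
\end{equation}
The divisor of $x_i$ descends to a divisor $Z_i-R$ on $E$, with $Z_i$ effective. The classes of $R$, $Z_1$, $Z_2$ differ by $\pm\eta$, so these divisors are pairwise disjoint.

The functions $p_i=x_iy_i$ are not constant on $E$. Indeed $2\,dy_i=(\p_+y_i-\p_-y_i)\,\omega$, so $2x_i\,dy_i+b_ix_1x_2\,\omega$ is regular near $R$. The form $x_1x_2\,\omega$ has poles only on $R$, so the residues of $x_i\,dy_i$ on $R$ add up to zero. If $p_i$ were constant, they would add up to $2p_i\ne0$.

Since $n=3$, the form $x_2y_1\omega$ lies in the eigenspace spanned by $x_1\omega$ and $y_2\omega$. Write $x_2y_1=\lambda x_1+\mu y_2$. If $\mu=0$, comparing divisors gives $Z_2=\iota R$, so that $p_2$ is constant. If $\lambda=0$, then likewise $p_1$ is constant. So $\lambda\mu\neq0$, and after rescaling the $x_i$ and $y_i$ by functions of $t$ we have
\begin{equation}\label{rel}
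x_2y_1+x_1+y_2=0,\qquad x_1y_2+x_2+y_1=0 .
\end{equation}
It follows that the $y_i$ do not vanish on $R$. Thus $p_1$ and $p_2$ are functions of degree $2$ on $E/\iota=\bP^1$, whose polar divisor on $E$ is exactly $\dv\omega$.

\smallskip
\emph{Step 2.} Put $w=x_1x_2$, $\bar w=y_1y_2$, $X_i=p_i-1$ and $\ell=X_1+X_2+3$. From \eqref{rel} we obtain
\begin{gather*}
w\bar w=p_1p_2,\qquad w+\bar w=p_1p_2-p_1-p_2,\qquad (1-w)(1-\bar w)=\ell,\\
x_1^2y_2=-p_1-w,\qquad x_2^2y_1=-p_2-w,\qquad x_i^3=p_i+w-p_iw .
\end{gather*}
Set $a=a_1+a_2$, $b=b_1+b_2$, $c_i=3a_i-a$ and $L=b_2X_1+b_1X_2$. By \eqref{dirac}, $\p_+w=aw+b+L$. Applying $\p_+$ to the formula for $x_i^3$ gives
\begin{equation}\label{dX}
\p_+X_i=c_iX_i+3b_i+\frac{\Lambda_i}{1-w},\qquad
\Lambda_i=(L+a+b-3b_i)X_i+3a_i-6b_i .
\end{equation}
The same formula holds for $\p_-$, with $\bar w$ in place of $w$. Let $\vartheta=2\delta/(w-\bar w)$. Subtracting the two formulas, and then adding over $i$, we get
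\begin{equation}\label{theta}
\ell\,\vartheta X_i=\Lambda_i,\qquad \vartheta\ell=L+a-2b .
\end{equation}
Now $(w-\bar w)\omega^2$ is a nonzero anti-invariant holomorphic quadratic differential on $E$, so its divisor is the sum of the Weierstrass points. Therefore $\vartheta$ is a holomorphic vector field on $\bP^1$, and its zero divisor is the polar divisor of $X_i$.

The functions $1,X_1,X_2$ are linearly independent. Otherwise \eqref{theta} would give $\vartheta X_1\in\langle1,X_1\rangle$. This follows from the second equation if $\ell$ is not constant. If $\ell$ is constant, then so is $L$, and it follows from the first. But at a critical point of $X_1$ which is not a pole, $\vartheta X_1$ has a simple zero, and no element of $\langle1,X_1\rangle$ does.

So $(X_1,X_2)$ embeds $\bP^1$ as a smooth conic
\[
\Phi=k_1X_1^2+2\kappa X_1X_2+k_2X_2^2+2u_1X_1+2u_2X_2+u=0 .
\]
Here $k_1k_2\ne0$, because $X_1$ and $X_2$ have the same polar divisor. The Hamiltonian field of $\Phi$ has the same zero divisor on the conic as $\vartheta$. We scale $\Phi$ so that $2\vartheta X_1=-\Phi_2$ and $2\vartheta X_2=\Phi_1$, where $\Phi_i=\p\Phi/\p X_i$. The second equation in \eqref{theta} then says
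\[
b_1=\kappa-k_2,\qquad b_2=k_1-\kappa,\qquad u_1-u_2=a-2b .
\]
The polynomials $\Lambda_1+\ell\Phi_2/2$ and $-\Lambda_2+\ell\Phi_1/2$ vanish on the conic and have the same quadratic part as $\Phi$. So they are equal to $\Phi$. Comparing coefficients,
\begin{equation}\label{coeff}
u_i=3k_i,\qquad b=k_1-k_2,\qquad a=5b,\qquad u=3a_1-6b_1+9k_2 .
\end{equation}

\smallskip
\emph{Step 3.} By \eqref{dX} and \eqref{theta}, the lift $\p_+-(1-\bar w)\vartheta$ of $\p/\p t$ sends $X_i$ to $c_iX_i+3b_i$. Hence, for some function $\chi(t)$,
\[
\dot\Phi+\sum_i(c_iX_i+3b_i)\Phi_i=\chi\Phi .
\]
Note that $c_1+c_2=a$ and $b_1k_1+b_2k_2=b\kappa$. The quadratic and constant terms give
\begin{equation}\label{evol}
\dot k_i=(\chi-2c_i)k_i,\qquad \dot\kappa=(\chi-5b)\kappa,\qquad \dot u=\chi u-18b\kappa .
\end{equation}
Since $u_i=3k_i$, the linear terms give $c_1k_1=b_1k_1+b_2\kappa$ and $c_2k_2=b_2k_2+b_1\kappa$. So $c_1k_1+c_2k_2=2b\kappa$, and
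\[
c_1=2\kappa-k_2-\kappa^2/k_1,\qquad c_2=k_1-2\kappa+\kappa^2/k_2 .
\]
The equation $c_1+c_2=5b$ now becomes $b(\kappa^2-4k_1k_2)=0$.

Assume that $b\ne0$. Then $\kappa^2=4k_1k_2\neq0$, and \eqref{coeff} gives $u=5k_1+5k_2-4\kappa$. Differentiating with the first two formulas of \eqref{evol},
\[
\dot u=\chi u-10(c_1k_1+c_2k_2)+20b\kappa=\chi u .
\]
The third formula then gives $b\kappa=0$, a contradiction.

So $b=0$ identically, that is, $k_1=k_2$. Then $c_1=c_2$ by \eqref{evol}, while $c_2=-c_1=(k_1-\kappa)^2/k_1$. Hence all the $c_i$ and $b_i$ vanish, and the conic does not depend on $t$. The curve $E$ is the double cover of the conic given by
\[
(w-\bar w)^2=(p_1p_2-p_1-p_2)^2-4p_1p_2 .
\]
So $E$ is constant, and so is its \'etale cover $C$. This is again a contradiction.
\end{proof}

\section{The three families}\label{s:end}

\begin{proposition}\label{exact}
Every fibration of type 1, 2 or 3 satisfies {\rm(a)} and {\rm(b)} after a base change, and then $q_\pi=g/2+1$.
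\end{proposition}

\begin{proof}
Two distinct reflections give pencils of degree $2$ over $D$. We have $V_1\cap V_2=0$, because $C/G=\bP^1$. So $\dim(V_1+V_2)=2g(D)=g/2+1$, as in \cite{AP}. It remains to prove that $V=V_1+V_2$. For type 1 this is Proposition~\ref{petale}.

For types 2 and 3, the cover $C\to D$ has $4g(D)-2$ branch points $Q$. They satisfy $K_D-P\sim Q+2Q'$ or $3P\sim Q+2Q'$ respectively, for some point $Q'$. We claim that they all move. In type 2, a fixed $Q$ lies on only finitely many tangent lines. In type 3, if $Q$ is fixed, differentiating the relation in $J(D)$ shows that $Q'$ is $P$ or its conjugate. Then $P\sim Q$ or $5P\sim 2K_D+Q$, which is false for general $P$.

An anti-invariant form which vanishes on $R_1$ vanishes on $2R_1$, and $2\deg R_1>2g-2$. By Lemma~\ref{double}, $\phi$ embeds $V^-$ in the space of anti-invariant functions with poles bounded by $R_1$. This is the space of sections of a line bundle of degree $2g(D)-1$ on $D$, so it has dimension $g(D)$. Hence $q_\pi\le 2g(D)$.
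\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a), with $g_1\ge g_2$, and let $m=\dim(V_1+V_2)$. The image of $C$ in $D_1\times D_2$ has geometric genus at least $m>(g+1)/2$, so $C$ maps birationally onto it. Since $g\ge4$, we have $m\ge3$ and $g_1\ge2$. Formula \eqref{nu} can be written as
\[
\sum_i(d_i-2)(g_i-1)+\frac\nu2+2(g_1+g_2-m)+(2m-g-2)=1 ,
\]
and all the summands are non negative integers. So $m=g_1+g_2$, that is, $V_1\cap V_2=0$.

If $g_2=1$, then $\nu=\deg R_1>0$. Hence $d_1=2$ and $\deg R_1=2$, which contradicts Lemma~\ref{twopoints}. So $g_2\ge2$. If the degrees are not both $2$, then up to renumbering $d_1=2$, $d_2=3$, $g_2=2$ and $\nu=0$. This is excluded by Proposition~\ref{p23}. Thus (a) implies (b).

Assume (b). The curve $C$ is not hyperelliptic by \cite{C}, so after a base change the two quotients give pencils of degree $2$. By Proposition~\ref{pn2} we have $n\ge3$, and Lemma~\ref{list} applies. Case (i) is excluded by Proposition~\ref{p22}. In case (ii), Proposition~\ref{petale} gives $(g,q_\pi)=(4,2)$ or $(7,4)$, so $\pi$ is not a Xiao fibration. Therefore $\pi$ is of type 1, 2 or 3, and Proposition~\ref{exact} gives the remaining statements.
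\end{proof}

\end{document}
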